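\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\OT}{\Omega_T}
\newcommand{\iO}{\int_{\Omega_T}}
\newcommand{\iT}{\int_{\mathbb{T}^d}}
\newcommand{\ac}{\nu^{\rm ac}}
\renewcommand{\d}{\,{\rm d}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{definition}[teo]{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

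\title[Distributional solutions to monotone MFGs]{Existence and uniqueness of distributional solutions\\ to time-dependent monotone Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-dependent monotone mean-field games with degenerate diffusion, non-separable Hamiltonians, and local and non-local couplings. We construct solutions in the sense of distributions that satisfy the energy identity, and we prove that the density is unique under strict monotonicity. If the Hamiltonian and the diffusion do not depend on the position, no upper growth condition is needed. Otherwise, we use a comparability condition between different positions. The result covers couplings of arbitrary growth with any Lipschitz diffusion matrix. It also covers first-order games with congestion in the whole monotone range, except for one singular endpoint. Without comparability, we still prove existence for a large class of games, and we show by an example with smooth data that uniqueness fails.
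\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe equilibria among a continuum of identical agents \cite{HMC,LL}. When the interaction is monotone, the MFG system is an equation for a monotone operator. Ferreira, Gomes, and Tada \cite[Theorem~1.2]{FGT} used this structure to solve time-dependent MFGs with degenerate diffusion. Their solutions, which we call \emph{Minty solutions}, satisfy a variational inequality in which every nonlinear term is evaluated at a test function. For non-smooth solutions, this leaves open whether the system itself holds and whether the solution is unique. Here, we obtain solutions of the system, and study their uniqueness, in the following setting.

\begin{problem}\label{P}
Let $T>0$, $\OT=(0,T)\times\Tt^d$, and $1\le q<\infty$. Let $A\in L^\infty((0,T);W^{1,\infty}(\Tt^d))$ take values in the symmetric positive semi-definite matrices, let $m_0\in W^{1,\infty}(\Tt^d)$ be a positive probability density, let $u_T\in C^2(\Tt^d)$, and let $G:L^q(\OT;\Rr_0^+)\to L^{q'}(\OT)$. Let $H:\OT\times\Rr^d\times\Rr^+\to\Rr$ be measurable. Suppose that $H$ and $D_pH$ are continuous in $(p,m)$ and bounded, uniformly in $(t,x)$, on compact subsets of $\Rr^d\times\Rr^+$. Find $(m,u)$ with $m\ge0$ such that
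\begin{equation}\label{mfg}
\begin{cases}
-u_t-A:D^2u+H(t,x,Du,m)=G[m]&\text{in }\OT,\\
m_t-D^2:(Am)-\div\big(mD_pH(t,x,Du,m)\big)=0&\text{in }\OT,\\
m(0,\cdot)=m_0,\quad u(T,\cdot)=u_T&\text{on }\Tt^d.
\end{cases}
\end{equation}
\end{problem}

The Hamiltonian, $H$, contains the local interactions, including congestion. The operator $G$ contains the non-local interactions and the potential. The system in \cite{FGT} has $H=H_0(x,p)$ and $G[m]=g(m,h(m))+V$; the local part of this coupling can also be placed in $H$.

For uniformly parabolic MFGs, distributional solutions were studied by Porretta \cite{Por}. Achdou and Porretta \cite{AP} treated congestion with $A=\nu I$, $\nu>0$, and at most quadratic growth in $p$. For degenerate problems, less is known. The variational method of \cite{CG,CGPT} applies to $H=H_0(x,p)-g(x,m)$ with $H_0\sim|p|^\gamma$ and $g\sim m^{q-1}$. Unless $A=0$, it requires $\gamma\ge q'$ in \cite{CGPT}. Elliptic regularity gives further results for first-order problems with smooth data \cite{Mun}. Monotonicity methods give distributional solutions to stationary first-order MFGs \cite{FGU}. They also show that a Minty solution agrees with a sufficiently regular positive solution when one exists \cite{FGM}.

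The closest recent result is due to Gomes and \"U\c{c}er \cite{GU}. They solve \eqref{mfg} for $A=0$ and non-separable Hamiltonians with power growth whose leading term in $p$ does not depend on $(t,x,m)$. They list congestion and weaker growth conditions as open problems.

To define solutions, we introduce the flux and the energy density,
\[
J=mD_pH,\qquad \Lambda=p\cdot J-mH.
\]
At $m=0$, we set $H(t,x,p,0)=\sup_{m>0}H(t,x,p,m)\in(-\infty,\infty]$, $J=0$, and $\Lambda=0$. We also set
\[
b(v,\eta)=\iO\big(v\eta_t+Dv\cdot\div(A\eta)\big),\qquad S(u,\eta)=b(u,\eta)-\iT u_T\,\eta(T).
\]

\begin{definition}\label{def}
A weak solution to Problem~\ref{P} is a pair $(m,u)\in L^q(\OT;\Rr_0^+)\times L^1((0,T);W^{1,1}(\Tt^d))$ such that $H$, $J$, and $\Lambda$, evaluated at $(t,x,Du,m)$, are integrable and the following conditions hold.
\begin{itemize}
\item[(D1)] There is a finite measure $\nu\ge0$ on $(0,T]\times\Tt^d$ such that, for all Lipschitz $\eta$ with $\eta(0)=0$,
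\[
S(u,\eta)+\int\eta\d\nu=\iO(G[m]-H)\eta.
\]
\item[(D2)] For all $v\in C^2(\overline\Omega_T)$ with $v(T)=0$,
\[
\iO\big(-m(v_t+A:D^2v)+J\cdot Dv\big)=\iT m_0\,v(0).
\]
\item[(D3)] $\displaystyle\iO(\Lambda+mG[m])\le\langle u(0),m_0\rangle-\langle m(T),u_T\rangle$.
\end{itemize}
\end{definition}

The traces in (D3) are $\langle u(0),\varphi\rangle=\operatorname{ess\,lim}_{t\downarrow0}\iT u(t)\varphi$, which exists by Lemma~\ref{trace}, and
\[
\langle m(T),\varphi\rangle=\iT m_0\varphi+\iO\big(mA:D^2\varphi-J\cdot D\varphi\big).
\]
Thus, $u$ is a distributional subsolution of the Hamilton--Jacobi equation, and $m$ is a distributional solution of the Fokker--Planck equation. With equality in (D3), this is the notion of solution used in \cite{CGPT}, adapted to our setting. Every weak solution is a Minty solution (Proposition~\ref{minty}). We write $\ac$ for the density of the absolutely continuous part of $\nu$.

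Our hypotheses are stated in Section~\ref{S2}. Assumptions~\ref{A1}--\ref{A4} concern monotonicity, coercivity, and the behavior at $m=0$; they impose no upper growth bound on $H$. Assumption~\ref{A5} compares the Hamiltonian at two positions. It holds automatically if $H$ and $A$ do not depend on $x$.

\begin{teo}\label{T1}
Consider Problem~\ref{P} and suppose that Assumptions~\ref{A1}--\ref{A5} hold.
\begin{itemize}
\item[(i)] There exists a weak solution.
\item[(ii)] Every weak solution satisfies (D3) with equality, and $\ac=0$ a.e.\ in $\{m>0\}$.
\item[(iii)] If $H$ or $G$ is strictly monotone, then $m$ is unique. If, in addition, $H$ is strictly convex in $p$, then $Du$ is unique in $\{m>0\}$; hence, the flux is unique.
\end{itemize}
\end{teo}

Existence persists under Assumption~\ref{A6}, which involves only one position at a time. This assumption allows local couplings $g(t,x,m)$ whose growth in $m$ changes arbitrarily with $(t,x)$.

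\begin{teo}\label{T2}
Consider Problem~\ref{P} and suppose that Assumptions~\ref{A1}--\ref{A4} and \ref{A6} hold. Then, there exists a weak solution with $u\in L^\gamma((0,T);W^{1,\gamma}(\Tt^d))$ and $\ac=0$ a.e.\ in $\{m>0\}$.
\end{teo}

Uniqueness, however, is false in this generality. Hence, Assumption~\ref{A5} cannot be removed from Theorem~\ref{T1}.

\begin{teo}\label{T3}
Let $d=3$, $T=1$, $A=0$, $G=0$, $m_0=1$, and $u_T=0$. There is a nonnegative $a\in C^\infty(\overline\Omega_T)$ such that Problem~\ref{P} with the strictly monotone Hamiltonian
\[
H=\tfrac12|p|^2-\log(1+m)-a(t,x)(e^m-1)
\]
has two weak solutions with different densities.
\end{teo}

These data fit the framework of \cite{FGT}, with $g(m,\theta)=\log(1+m)+\theta$ and $h(m)=a(e^m-1)$. So Minty solutions are not unique there either. For the standard models, our results read as follows.

\begin{cor}\label{C}
Let $\gamma>1$, $\mu\ge0$, and $0\le\tau\le4(\gamma-1)/\gamma$, and exclude the case $(\gamma,\tau,\mu)=(2,2,0)$. Let $g:\Rr_0^+\to\Rr$ be continuous, strictly increasing, and unbounded. Let $c,V\in L^\infty(\OT)$ with $\inf c>0$, and set
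\[
H=c(t,x)\frac{|p|^\gamma}{(\mu+m)^\tau}-g(m),\qquad G[m]=V.
\]
Then, all conclusions of Theorem~\ref{T1} hold in each of the following cases:
\begin{itemize}
\item[(a)] $\tau=0$;
\item[(b)] $A$ does not depend on $x$ (for instance, $A=0$);
\item[(c)] $m^{\tau/(\gamma-1)}\le Cg(m)$ for large $m$.
\end{itemize}
If $\tau\le1$, a weak solution exists for every $A$ and every such $g$.
\end{cor}

Case (a) removes both the power growth of $g$ and the restriction $\gamma\ge q'$ of \cite{CGPT}. In case (b), the range of $\tau$ is the one given by Lions' monotonicity condition (see \cite{AP}), and no ellipticity is required. Remark~\ref{R} relates our hypotheses to those in \cite{FGT}, and Section~\ref{S8} lists what remains open.

As in \cite{FGT}, we start from a regularized variational inequality (Section~\ref{S5}). To identify its limit (Section~\ref{S6}), we average the monotonicity inequality, an idea that goes back to Fitzpatrick's convex representation of monotone operators \cite{Fit}. The main new step is Proposition~\ref{double}, which extends the integration-by-parts inequality of \cite{CGPT}. We double the space variable and symmetrize, so that only a sum of cross terms needs a bound, and only from above. The commutator with the diffusion is of DiPerna--Lions type \cite{DL}. We absorb it pointwise by using a kernel with $|w||D\rho|\le C\rho$; kernels with this property also appear in \cite{BJ}. The example in Section~\ref{S7} adapts Zhikov's mechanism for the Lavrentiev phenomenon \cite{Zh}.

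\begin{notation}
The operators $D$ and $\div$ act on $x$. We omit $\d x\d t$ in integrals and often omit the variables $(t,x)$. A prime, as in $H'$, indicates evaluation at $(p',m')$; on exponents, it denotes the H\"older conjugate. The letter $C$ denotes constants that depend only on the data. We set
\[
E=1+|p|+m^q+|H|+|\Lambda|.
\]
For $z=(p,m,j,\beta)$ and $z'=(p',m',j',\beta')$ in $\Rr^d\times\Rr\times\Rr^d\times\Rr$, we write $[z,z']=j'\cdot p+\beta m'$. Finally, $\zeta(p,m)=(p,m,J,-H)$, so that $[\zeta,\zeta]=\Lambda$.
\end{notation}

\section{Assumptions}\label{S2}

Our first two assumptions are the monotonicity conditions of Lasry and Lions.

\begin{hyp}\label{A1}
For all $(t,x)$ and all $(p,m),(p',m')\in\Rr^d\times\Rr^+$,
\[
[\zeta-\zeta',\zeta-\zeta']=(J-J')\cdot(p-p')-(H-H')(m-m')\ge0.
\]
\end{hyp}

In particular, $H$ is convex in $p$ and nonincreasing in $m$. We call $H$ \emph{strictly monotone} if the inequality is strict whenever $m\ne m'$.

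\begin{hyp}\label{A2}
The operator $G$ maps bounded sets to bounded sets, is continuous from the strong to the weak-$*$ topology, and satisfies $\iO(G[m]-G[m'])(m-m')\ge0$ for all $m,m'\in L^q(\OT;\Rr_0^+)$.
\end{hyp}

We call $G$ \emph{strictly monotone} if this inequality is strict whenever $m\neq m'$. The next assumption is a coercivity condition. It may be provided by $H$ alone or by $H$ and $G$ together.

\begin{hyp}\label{A3}
There is a Borel function $\omega:\Rr_0^+\to\Rr_0^+$ with $\omega(s)/s\to\infty$ as $s\to\infty$ such that, for all measurable $p:\OT\to\Rr^d$ and all positive $m\in C(\overline\Omega_T)$,
\[
\iO\big(\omega(|p|)+\omega(m)+m^q\big)\le C+C\iO\big(|H|+|\Lambda|+(G[m]-G[m_0])(m-m_0)\big).
\]
\end{hyp}

The following assumption rules out a flux through empty regions.

\begin{hyp}\label{A4}
For all $(t,x)$, we have $|J|/(1+|H|)\to0$ as $m\downarrow0$, locally uniformly in $p$.
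\end{hyp}

Let $\kappa$ be $2d+1$ times the Lipschitz constant of $A$ in $x$, for the operator norm. Define
\[
\Psi(z,z')=[z,z']+[z',z]+\kappa\big(m'|p|+m|p'|\big).
\]
On $\{m,m'\ge0\}$, this function is convex in each of $z$ and $z'$ separately.

\begin{hyp}\label{A5}
For all $t\in(0,T)$, $x,y\in\Tt^d$, and $(p,m),(p',m')\in\Rr^d\times\Rr^+$,
\[
\Psi\big(\zeta(t,x,p,m),\zeta(t,y,p',m')\big)\le C\big(E(t,x,p,m)+E(t,y,p',m')\big).
\]
\end{hyp}

\begin{remark}\label{vac}
Under Assumption~\ref{A4}, if $H(p,0)<\infty$, then $(H,J,\Lambda)(p,m)\to(H(p,0),0,0)$ as $m\downarrow0$. Thus, the inequalities in Assumptions~\ref{A1} and \ref{A5} extend to such points $(p,0)$.
\end{remark}

The last assumption is the alternative to Assumption~\ref{A5} used in Theorem~\ref{T2}.

\begin{hyp}\label{A6}
There is $\gamma>1$ such that, for all $(t,x,p)$ and $0<m'<m$,
\[
|p|^\gamma\le CE(p,m),\qquad m'\big(H(p,m')-H(p,m)\big)\le CE(p,m).
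\]
Moreover, $|D_pH|/(1+|p|^{\gamma-1})$ is bounded when $m$ stays in a compact subset of $\Rr^+$.
\end{hyp}

If $H$ and $A$ do not depend on $x$, then $\kappa=0$, and Assumption~\ref{A1} gives $\Psi(\zeta,\zeta')\le\Lambda+\Lambda'$. Hence, Assumption~\ref{A5} holds. For example, $H=e^{|p|^2}-e^m-\log m$ is then admissible, with any bounded potential placed in $G$. For $x$-dependent data, two-sided bounds suffice.

\begin{pro}\label{growth}
Let $\gamma>1$, $\mu\ge0$, and $0\le\tau\le\gamma$, with $\tau<\gamma$ if $\mu=0$. Let $g_0(t,x,m)\ge1$ be nondecreasing in $m$. Suppose that Assumptions~\ref{A1} and \ref{A2} hold and that
\begin{equation}\label{two}
\frac1CK-Cg_0\le H\le CK-\frac1Cg_0+C,\qquad\text{where } K=\frac{|p|^\gamma}{(\mu+m)^\tau}.
\end{equation}
Then, Assumption~\ref{A4} holds. Moreover:
\begin{itemize}
\item[(a)] Assumption~\ref{A3} holds if $m^{q-1}\le Cg_0$ and $g_0\to\infty$ uniformly as $m\to\infty$. It also holds if $q>1$ and $\iO m^q\le C+C\iO(G[m]-G[m_0])(m-m_0)$ for all $m$.
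\item[(b)] Assumption~\ref{A5} holds if $g_0$ does not depend on $x$ and either $\kappa=0$ or $m^{\tau/(\gamma-1)}\le Cg_0$.
\item[(c)] Assumption~\ref{A6} holds if $\tau\le1$.
\end{itemize}
\end{pro}

\begin{proof}
Set $\sigma=\mu+m$ and $P=K+g_0$. By \eqref{two} at $p=0$, $g_0$ is bounded when $m$ is bounded. We have $|p|\le\sigma^{\tau/\gamma}P^{1/\gamma}$, and $|H(\cdot,m)|\le CP$ on the ball with center $p$ and radius $\sigma^{\tau/\gamma}P^{1/\gamma}$. By convexity,
\begin{equation}\label{g1}
|D_pH|\le C\sigma^{-\tau/\gamma}P^{1/\gamma'}.
\end{equation}
For $s\in(0,1)$, convexity also gives
\[
(1-s)\Lambda/m\ge sH(p,m)-H(sp,m)\ge(s/C-Cs^\gamma)K+(1/C-Cs)g_0-C.
\]
Taking $s$ small yields $mP\le C(m+|\Lambda|)$. For $m\le1$, \eqref{two} gives $P\le C(1+|H|)$. Therefore,
\begin{equation}\label{g2}
(1+m)P\le C(1+m+|H|+|\Lambda|)\le CE.
\end{equation}
For $m\le1$, we also get $|J|\le Cm\sigma^{-\tau/\gamma}(1+|H|)$, which implies Assumption~\ref{A4}.

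(a) Let $Z=(1+m)P+m^q$. In both cases, $m\le\delta Z+C_\delta$ for every $\delta>0$. By \eqref{g2}, $\iO Z$ is then bounded by the right-hand side in Assumption~\ref{A3}. Because $|p|\le C(1+m)P^{1/\gamma}$, we get $|p|+m\le\delta Z+C_\delta$ for every $\delta>0$, with new constants $C_\delta$. It suffices to take $\omega(s)=\sup_{\delta>0}(s-C_\delta)^+/\delta$.

(b) By symmetry, we may assume that $m\ge m'$; primed quantities are evaluated at $(t,y,p',m')$. Then, $1\le(\sigma/\sigma')^{\tau/\gamma}\le m/m'$ and $g_0(t,m')\le g_0(t,m)\le P$. From \eqref{two} and \eqref{g1},
\[
J\cdot p'\le CmP^{1/\gamma'}(P')^{1/\gamma},\qquad J'\cdot p\le CmP^{1/\gamma}(P')^{1/\gamma'},\qquad -m'H-mH'\le CmP-\frac1CmP'.
\]
If $\kappa>0$, then $(\sigma')^{\tau/\gamma}\le\sigma^{\tau/\gamma}\le CP^{1/\gamma'}$. Hence, $m|p'|\le CmP^{1/\gamma'}(P')^{1/\gamma}$ and $m'|p|\le CmP$. By Young's inequality, the term $-mP'/C$ absorbs all occurrences of $P'$. Thus, $\Psi\le CmP\le CE$.

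(c) If $\tau\le1$, then $|p|^\gamma\le C(1+m)P$, and $mK$ is nondecreasing in $m$. So, for $m'<m$,
\[
m'\big(H(p,m')-H(p,m)\big)\le Cm'\big(K(p,m')+g_0(m)\big)\le CmP.
\]
We conclude with \eqref{g1} and \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
First, we check that $K$ is a monotone Hamiltonian. For $p\ne0$, consider the quadratic form given by the Jacobian of $(p,m)\mapsto(mD_pK,-K)$. At $(\xi,s)$, it is bounded below by
\[
\sigma^{-\tau}|p|^{\gamma-2}\big(\gamma(\gamma-1)m\,\xi_1^2-\gamma\tau m\,\xi_1\xi_2+\tau\sigma\xi_2^2\big),\qquad \xi_1=\xi\cdot p/|p|,\quad\xi_2=s|p|/\sigma.
\]
This is nonnegative because $\gamma\tau\le4(\gamma-1)$. Integrating along segments, we see that $H$ is strictly monotone. Next, $4(\gamma-1)/\gamma\le\gamma$, with equality only for $\gamma=2$. So Proposition~\ref{growth} applies with $q=1$ and $g_0=1+g-g(0)$. The claims follow from Theorems~\ref{T1} and \ref{T2}.
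\end{proof}

\begin{remark}\label{R}
The Hamiltonians $H_0$ in \cite{FGT} are convex and satisfy $|p|^\gamma/C-C\le H_0\le C|p|^\gamma+C$. Let $g(t,x,m)$ be continuous and nondecreasing in $m$, and suppose that $g\to\infty$ uniformly as $m\to\infty$ and that $g$ is bounded for bounded $m$. Then, Theorem~\ref{T2} applies to $H_0-g$. If $g$ is comparable to a nondecreasing function of $m$ alone, then Theorem~\ref{T1} applies.

The model coupling of \cite{FGT}, $m^s+\phi*(\phi*m)^s$ with $\phi$ an even mollifier, is covered by Theorem~\ref{T1} for all $s>0$: take $H=H_0-m^s$ and $q=1+s$. More generally, so is any coupling $g(m,h(m))$ that satisfies Assumption~\ref{A2} and the second condition in Proposition~\ref{growth}(a). We do not cover non-local couplings that violate Assumption~\ref{A2}, some of which are allowed in \cite{FGT}.
\end{remark}

\section{Consequences of monotonicity}\label{S3}

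Here, we prove two pointwise results. The first one replaces the usual upper growth conditions.

\begin{lem}\label{bounds}
Suppose that Assumption~\ref{A1} holds. Then, for every $\delta>0$,
\begin{align}
|J|+H^-+\Lambda^-&\le\delta(|H|+|\Lambda|)+C_\delta(1+|p|+m),\label{b1}\\
|H|+|\Lambda|&\le C(\Lambda+m_0H)+C'(1+|p|+m).\label{b2}
\end{align}
\end{lem}

\begin{proof}
For $(p',m')$ in a compact set $B\subset\Rr^d\times\Rr^+$, Assumption~\ref{A1} gives
\[
J\cdot p'-m'H\le\Lambda+C_B(1+|p|+m).
\]
Choosing $(p',m')=(\xi/\delta,1)$ with $|\xi|=1$, then $(0,1/\delta)$, and then $(0,\delta)$, we obtain \eqref{b1}. Choosing $(p',m')=(0,(1\pm\frac12)m_0)$ shows that the two quantities
\[
a_\pm=\Lambda+(1\pm\tfrac12)m_0H+C_B(1+|p|+m)
\]
are nonnegative. Thus, $m_0|H|=|a_+-a_-|\le a_++a_-$ and $|\Lambda+m_0H|\le\frac12(a_++a_-)+C_B(1+|p|+m)$. This proves \eqref{b2}.
\end{proof}

\begin{lem}\label{max}
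Suppose that Assumptions~\ref{A1} and \ref{A4} hold, and fix $(t,x)$. Let $z=(p,m,j,\beta)$, with $m\ge0$, satisfy $[z-\zeta',z-\zeta']\ge0$ for all $(p',m')\in\Rr^d\times\Rr^+$. Then, $j=J(p,m)$ and $\beta\le-H(p,m)$, with equality if $m>0$.
\end{lem}

\begin{proof}
If $m>0$, we take $(p',m')=(p,m)+s(\xi,\theta)$, divide by $s$, and let $s\downarrow0$. We get $(J-j)\cdot\xi-(H+\beta)\theta\ge0$ for all $(\xi,\theta)$, which proves the claim.

Suppose that $m=0$. Taking $p'=p$ gives $\beta\le-H(p,m')$ for all $m'>0$. Next, we fix $R>0$ and $|\xi|=1$, and we take $p'=p+Rm'\xi$. This gives
\[
Rj\cdot\xi\le R|J'|-H'-\beta.
\]
For $m'$ small, $R|J'|\le1+|H'|$ by Assumption~\ref{A4}. Moreover, $H'\ge H(p',1)\ge-C_p$, where $C_p\geq 0$ does not depend on $R$. Hence, $Rj\cdot\xi\le1+2C_p-\beta$ for all $R$ and $\xi$, and so $j=0$.
\end{proof}

\section{Properties of weak solutions}\label{S4}

In this section, we examine the initial trace of subsolutions and prove the integration-by-parts inequality behind Theorem~\ref{T1}. For $u\in L^1((0,T);W^{1,1}(\Tt^d))$ and $f\in L^1(\OT)$, we set
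\[
N(\eta)=\iO f\eta-S(u,\eta).
\]
We say that $u$ is a \emph{subsolution with source $f$} if there is a finite measure $\nu\ge0$ on $(0,T]\times\Tt^d$ such that $N(\eta)=\int\eta\d\nu$ for all Lipschitz $\eta$ with $\eta(0)=0$.

\begin{lem}\label{trace}
\begin{itemize}
\item[(a)] Let $u$ be a subsolution with source $f$. Then, $\langle u(0),\varphi\rangle$ exists for every Lipschitz $\varphi$, and
\begin{equation}\label{N}
N(\eta)=\langle u(0),\eta(0)\rangle+\int\eta\d\nu
\end{equation}
for every $\eta$ that is Lipschitz or belongs to $W^{1,1}((0,T);C^1(\Tt^d))$.
\item[(b)] Let $\ell\in\Rr$, and suppose that $\ell\le N(\eta)$ for all positive Lipschitz $\eta$ on $\overline\Omega_T$ with $\eta(0)=m_0$. Then, $u$ is a subsolution with source $f$, and $\ell\le\langle u(0),m_0\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We test with $\varphi(x)$ times Lipschitz approximations of $\mathbf 1_{(t,T]}$. For a.e.\ $t$, this gives
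\[
\iT u(t)\varphi=\iT u_T\varphi+\int_t^T\!\!\iT\big(f\varphi-Du\cdot\div(A\varphi)\big)-\int_{(t,T]\times\Tt^d}\varphi\d\nu.
\]
Letting $t\downarrow0$, we obtain \eqref{N} for $\eta=\varphi$. Writing $\eta=\eta(0)+(\eta-\eta(0))$ gives \eqref{N} for Lipschitz $\eta$. The preceding identity also shows that $|\iT u(t)\varphi|$ is bounded by a multiple of $\|\varphi\|_{W^{1,\infty}}$, uniformly in $t$. Hence, both sides of \eqref{N} are continuous on $W^{1,1}((0,T);C^1(\Tt^d))$, provided we integrate first in $x$. We conclude by density.

(b) Let $\varphi$ be Lipschitz on $\overline\Omega_T$ with $\varphi(0)=0$. If $\varphi\ge0$, we take $\eta=m_0+s\varphi$ with $s\to\infty$ and get $N(\varphi)\ge0$. If $|\varphi|<\min m_0$, we take $\eta=m_0-\varphi$ and get $N(\varphi)\le N(m_0)-\ell$. The Riesz representation theorem then provides $\nu$. Finally, we use \eqref{N} with $\eta=m_0e^{-st}$ and let $s\to\infty$.
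\end{proof}

\begin{pro}\label{double}
Let $u$ be a subsolution with source $\alpha+\beta$, where $\alpha\in L^{q'}(\OT)$ and $\beta\in L^1(\OT)$. Let $m\in L^q(\OT;\Rr_0^+)$ and $j\in L^1(\OT;\Rr^d)$ satisfy (D2) with $j$ in place of $J$. Set $p=Du$ and $z=(p,m,j,\beta)$. Suppose that, for some $e\in L^1(\OT)$,
\begin{equation}\label{pt}
\Psi\big(z(t,x),z(t,y)\big)\le e(t,x)+e(t,y)\qquad\text{for a.e.\ }(t,x,y).
\end{equation}
Then, $[z,z]\in L^1(\OT)$ and
\begin{equation}\label{ibp}
\langle u(0),m_0\rangle-\langle m(T),u_T\rangle+\iO m\ac\le\iO\big([z,z]+\alpha m\big).
\end{equation}
\end{pro}

\begin{proof}
Let $\rho(w)=c_d(1+|w|^2)^{-(d+1)/2}$, with $\int_{\Rr^d}\rho=1$. This kernel is even, and $|w||D\rho(w)|\le(d+1)\rho(w)$. For a function $f$ that is periodic in $x$, we set
\[
f^\delta(t,x)=\int_{\Rr^d}f(t,x-\delta w)\rho(w)\d w.
\]
This is the convolution on $\Tt^d$ with a smooth positive kernel. By (D2), $m^\delta$ is positive, belongs to $W^{1,1}((0,T);C^1(\Tt^d))$, has initial value $m_0^\delta$, and solves
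\[
\partial_tm^\delta=\div\big(\div(Am^\delta)+j^\delta+R_\delta\big),\qquad R_\delta=\div\big((Am)^\delta-Am^\delta\big).
\]
Explicitly,
\[
R_\delta(x)=\int_{\Rr^d}\Big(\frac{A(x-\delta w)-A(x)}{\delta}D\rho(w)-\rho(w)\div A(x)\Big)m(x-\delta w)\d w.
\]
Therefore, $\theta_\delta:=|R_\delta|/m^\delta\le\kappa$. The linear maps $m\mapsto R_\delta$ are uniformly bounded on $L^1(\OT)$, and they tend to zero on smooth functions. Hence, $R_\delta\to0$ in $L^1(\OT)$.

Taking $\eta=m^\delta$ in \eqref{N}, we obtain
\begin{equation}\label{moll}
\langle u(0),m_0^\delta\rangle-\langle m(T),u_T^\delta\rangle+\int m^\delta\d\nu=\iO\alpha m^\delta+\int_0^T\!\Big(\iT\big(\beta m^\delta+p\cdot j^\delta+p\cdot R_\delta\big)\Big)\d t.
\end{equation}
For a.e.\ $t$, we have $z(t,\cdot)\in L^1(\Tt^d)$. By Fubini's theorem and because $\rho$ is even, the inner integral is at most $\frac12\iT\int_{\Rr^d}\Psi_\delta\,\rho(w)\d w\d x$. Here, with $y=x-\delta w$,
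\[
\Psi_\delta=[z(x),z(y)]+[z(y),z(x)]+\theta_\delta(x)m(y)|p(x)|+\theta_\delta(y)m(x)|p(y)|.
\]
By \eqref{pt}, $\Psi_\delta\le e(x)+e(y)$.

Consider the finite measure $\rho(w)\d w\d x\d t$. By the continuity of translations, $z(y)\to z(x)$ and $e(y)\to e(x)$ in $L^1$ of this measure. The functions $\theta_\delta(x)m(y)$ and $\theta_\delta(y)m(x)$ both have integral $\|R_\delta\|_{L^1}$, which tends to zero. Thus, $\Psi_\delta\to2[z,z]$ in measure. Fatou's lemma, applied to $e(x)+e(y)-\Psi_\delta\ge0$, shows that $[z,z]\le e$ and that the upper limit of the last term in \eqref{moll} is at most $\iO[z,z]$.

It remains to pass to the limit in the other terms. We have $m^\delta\to m$ in $L^q$, $u_T^\delta\to u_T$ in $C^2$, and $\liminf\int m^\delta\d\nu\ge\iO m\ac$. Moreover, $m_0^\delta\to m_0$ uniformly, and $Dm_0^\delta\to Dm_0$ boundedly in measure. Hence, $\langle u(0),m_0^\delta\rangle\to\langle u(0),m_0\rangle$ by \eqref{N}. This proves \eqref{ibp}, which also shows that $\iO[z,z]>-\infty$.
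\end{proof}

Next, we check that weak solutions satisfy the variational inequality of \cite[Definition~1.1]{FGT}. We write that inequality after an integration by parts in $x$.

\begin{pro}\label{minty}
Suppose that Assumptions~\ref{A1}, \ref{A2}, and \ref{A4} hold, and let $(m,u)$ be a weak solution. Let $\eta$ be positive and Lipschitz on $\overline\Omega_T$ with $\eta(0)=m_0$, and let $v\in C^2(\overline\Omega_T)$ with $v(T)=u_T$. Then, with primes denoting evaluation at $(Dv,\eta)$,
\[
\iO\big(v_t+A:D^2v-H'+G[\eta]\big)(\eta-m)+b(v-u,\eta)+\iO J'\cdot(Dv-Du)\ge0.
\]
\end{pro}

\begin{proof}
By integration by parts and (D2) for $v-u_T$, the left-hand side equals
\[
-S(u,\eta)-\langle m(T),u_T\rangle+\iO\big(-J\cdot Dv+(G[\eta]-H')(\eta-m)+J'\cdot(Dv-Du)\big).
\]
By \eqref{N}, $-S(u,\eta)\ge\langle u(0),m_0\rangle-\iO(G[m]-H)\eta$. Using (D3), we obtain the lower bound
\[
\iO\big([\zeta'-\zeta,\zeta'-\zeta]+(G[\eta]-G[m])(\eta-m)\big)\ge0.\qedhere
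\]
\end{proof}

If $H$ and $D_pH$ are continuous up to $m=0$, as in \cite{FGT}, the inequality extends to $\eta\ge0$ by approximation.

\section{A regularized problem}\label{S5}

Here, we construct approximate solutions and prove uniform estimates. We suppose that Assumptions~\ref{A1}--\ref{A4} hold, and we treat two cases together.
\begin{itemize}
\item \emph{Case I} (Assumption~\ref{A5} holds). We set $r=d+2$ and $Y=W^{2,r}(\OT)\subset C^1(\overline\Omega_T)$.
\item \emph{Case II} (Assumption~\ref{A6} holds). We set $r=\max\{d+2,\gamma'\}$ and $Y=L^\gamma((0,T);W^{1,\gamma}(\Tt^d))$.
\end{itemize}
In both cases, $X=W^{1,r}(\OT)\subset C(\overline\Omega_T)$, and $b$ is bounded on $Y\times X$. Let $\Dd_X$ and $\Dd_Y$ be the derivatives of $\frac12\|\cdot\|^2$ in these spaces. These maps are continuous and monotone, with $\langle\Dd w,w\rangle=\|w\|^2$ and $\|\Dd w\|=\|w\|$. For $0<\epsilon<\frac12\min m_0$, let
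\[
\Aa_\epsilon=\{m\in X\ |\ m(0)=m_0,\ m\ge\epsilon\}.
\]

\begin{pro}\label{reg}
There exists $(m,u)\in\Aa_\epsilon\times Y$ such that, for all $(\eta,v)\in\Aa_\epsilon\times Y$,
\begin{align}
-S(u,\eta-m)+\iO(G[m]-H)(\eta-m)+\epsilon\langle\Dd_Xm,\eta-m\rangle&\ge0,\label{r1}\\
b(v,m)+\iO J\cdot Dv+\epsilon\langle\Dd_Yu,v\rangle&=0.\label{r2}
\end{align}
Moreover, with $C$ independent of $\epsilon$ and $\bar u(t)=\iT u(t)$,
\begin{align}
\iO\big(E+\omega(|Du|)+\omega(m)\big)+\|G[m]\|_{L^{q'}}+\epsilon\big(\|m\|_X^2+\|u\|_Y^2\big)&\le C,\label{e1}\\
\Big|\int_0^T\bar u\chi\Big|\le C\|\chi\|_{L^1}+C\sqrt\epsilon\|\chi\|_{L^r}\qquad\text{for all }\chi&\in L^r(0,T).\label{e2}
\end{align}
\end{pro}

\begin{proof}
We use the following result \cite[Chapter~III, Corollary~1.8]{KS}. On a nonempty closed convex subset of a reflexive Banach space, the variational inequality of a monotone coercive operator has a solution if the operator is weakly continuous on finite-dimensional subspaces.

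Conditions \eqref{r1}--\eqref{r2} form the variational inequality of an operator $F:\Aa_\epsilon\times Y\to(X\times Y)^*$. Its continuity follows from Assumption~\ref{A2} and dominated convergence; in Case II, we use the last part of Assumption~\ref{A6}. In $\langle F\xi_1-F\xi_2,\xi_1-\xi_2\rangle$, the terms containing $b$ cancel. By Assumptions~\ref{A1} and \ref{A2}, this quantity is at least
\[
\epsilon(\|m_1\|_X-\|m_2\|_X)^2+\epsilon(\|u_1\|_Y-\|u_2\|_Y)^2.
\]
Hence, $F$ is monotone and coercive, and a solution exists.

Combining \eqref{r1} with \eqref{r2} for $v=u$, we get, for all $\eta\in\Aa_\epsilon$,
\begin{equation}\label{r3}
\iO(\Lambda+mG[m])+\iT u_Tm(T)+\epsilon\big(\|m\|_X^2+\|u\|_Y^2\big)\le\iO(G[m]-H)\eta-S(u,\eta)+\epsilon\langle\Dd_Xm,\eta\rangle.
\end{equation}
For $v\in C^2(\overline\Omega_T)$, \eqref{r2} becomes
\begin{equation}\label{r4}
\iT v(T)m(T)=\iT v(0)m_0+\iO\big(m(v_t+A:D^2v)-J\cdot Dv\big)-\epsilon\langle\Dd_Yu,v\rangle.
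\end{equation}
We take $\eta=m_0$ in \eqref{r3} and $v=u_T$ in \eqref{r4}. This yields
\[
\iO\big(\Lambda+m_0H+G[m](m-m_0)\big)+\frac\epsilon2\big(\|m\|_X^2+\|u\|_Y^2\big)\le C+C\iO(|Du|+m+|J|).
\]
Let $I=\iO\big(|H|+|\Lambda|+(G[m]-G[m_0])(m-m_0)\big)$. Using \eqref{b2}, and then \eqref{b1} to absorb $J$, we obtain
\[
I+\epsilon\big(\|m\|_X^2+\|u\|_Y^2\big)\le C\big(1+\|Du\|_{L^1}+\|m\|_{L^q}\big).
\]
By Assumption~\ref{A3}, $\|Du\|_{L^1}+\|m\|_{L^q}\le\delta I+C_\delta$ for every $\delta>0$. Hence, $I\le C$, and \eqref{e1} follows from Assumptions~\ref{A2} and \ref{A3}.

By \eqref{e1}, \eqref{b1}, and \eqref{r4}, the left-hand side of \eqref{r3} is bounded. For $\chi\ne0$, we take
\[
\eta=m_0\pm\frac{\min m_0}{2\|\chi\|_{L^1}}\int_0^t\chi
\]
in \eqref{r3}. Because $\eta$ and $D\eta$ are bounded independently of $\chi$, we obtain \eqref{e2}.
\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S6}

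To pass to the limit, we use Koml\'os' theorem \cite{Kom}: every bounded sequence in $L^1(\OT;\Rr^k)$ has a subsequence whose arithmetic means converge a.e.\ to an integrable function. We also use Fatou's lemma for sequences whose negative parts are equi-integrable.

\begin{proof}[Proof of Theorem~\ref{T1}(i) and Theorem~\ref{T2}]
Let $\epsilon_n\to0$, and let $(m_n,u_n)$ be given by Proposition~\ref{reg}. The subscript $n$ indicates evaluation at $(Du_n,m_n)$. We set $z_n=\zeta(Du_n,m_n)$ and $\alpha_n=G[m_n]$.

\emph{Step 1: compactness.} By \eqref{e1}, $Du_n$ and $m_n$ are equi-integrable. By \eqref{b1}, so are $J_n$, $H_n^-$, and $\Lambda_n^-$. By \eqref{e2}, $\bar u_n$ is bounded in $L^{r'}(0,T)$, and its weak limit points belong to $L^\infty(0,T)$. The map $Du\mapsto u-\bar u$ is linear and bounded in $L^1$ by the Poincar\'e--Wirtinger inequality. Thus, along a subsequence,
\[
u_n\rightharpoonup u,\quad Du_n\rightharpoonup p=Du,\quad J_n\rightharpoonup j\quad\text{in }L^1,\qquad m_n\rightharpoonup m\ \text{ in }L^q,\qquad\alpha_n\overset*\rightharpoonup\alpha\ \text{ in }L^{q'}.
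\]
We may also assume that $\iO\Lambda_n\to\lambda_1$ and $\iO m_n\alpha_n\to\lambda_2$. By Koml\'os' theorem, we may further assume that the arithmetic means of $(z_n,\Lambda_n,E_n)$ converge a.e.\ to an integrable function $(z,\bar\Lambda,\bar E)$. By Vitali's theorem, $z=(p,m,j,\beta)$ for some $\beta\in L^1(\OT)$. By Fatou's lemma,
\[
\iO\bar\Lambda\le\lambda_1,\qquad\liminf_n\iO(-H_n)\eta\le\iO\beta\eta\quad\text{for all bounded }\eta\ge0.
\]

The regularizing terms tested against fixed functions are $O(\sqrt{\epsilon_n})$. So \eqref{r4} shows that $(m,j)$ satisfies (D2) and that $\iT u_Tm_n(T)\to\langle m(T),u_T\rangle$. For every positive Lipschitz $\eta$ with $\eta(0)=m_0$, \eqref{r3} gives
\[
\lambda_1+\lambda_2+\langle m(T),u_T\rangle\le\iO(\alpha+\beta)\eta-S(u,\eta).
\]
By Lemma~\ref{trace}(b), $u$ is a subsolution with source $\alpha+\beta$ and some measure $\nu$, and
\begin{equation}\label{W}
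\lambda_1+\lambda_2\le W:=\langle u(0),m_0\rangle-\langle m(T),u_T\rangle.
\end{equation}

\emph{Step 2: averaged monotonicity.} Assumption~\ref{A1} states that $[z_n,\zeta']+[\zeta',z_n]\le\Lambda_n+\Lambda'$. This inequality is affine in $(z_n,\Lambda_n)$. Averaging in $n$, we get, for a.e.\ $(t,x)$ and all $(p',m')$,
\begin{equation}\label{m1}
[z,\zeta']+[\zeta',z]\le\bar\Lambda+\Lambda'.
\end{equation}
Taking $\zeta'=z_n$ and averaging again gives $[z,z]\le\bar\Lambda$. Similarly, Assumption~\ref{A2} yields
\begin{equation}\label{m2}
\lambda_2-\iO\alpha m+\iO(\alpha-G[\eta])(m-\eta)\ge0\qquad\text{for all }\eta\in L^q(\OT;\Rr_0^+).
\end{equation}
The choice $\eta=m$ gives $\lambda_2\ge\iO\alpha m$. Hence, the three terms in the following inequality are nonnegative. We claim that
\begin{equation}\label{key}
\iO\big(\bar\Lambda-[z,z]\big)+\Big(\lambda_2-\iO\alpha m\Big)+\iO m\ac\le0.
\end{equation}

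\emph{Step 3: proof of \eqref{key} in Case I.} By Assumption~\ref{A5},
\[
\Psi\big(z_n(t,x),z_k(t,y)\big)\le C\big(E_n(t,x)+E_k(t,y)\big).
\]
Because $\Psi$ is separately convex, averaging in $n$ and $k$ gives \eqref{pt} with $e=C\bar E$. Then, \eqref{key} follows from \eqref{ibp}, \eqref{W}, and $\iO\bar\Lambda\le\lambda_1$.

\emph{Step 4: proof of \eqref{key} in Case II.} By convexity in $p$, for any two points $(p,m)$ and $(p',m')$ at the same $(t,x)$,
\[
[\zeta,\zeta']\le\Lambda'+m'\big(H(p,m')-H(p,m)\big).
\]
The last term is nonpositive if $m'\ge m$. Otherwise, it is at most $CE$ by Assumption~\ref{A6}. Thus, $[z_k,z_n]\le\Lambda_n+CE_k$, and averaging in $k$ gives
\begin{equation}\label{low}
\Lambda_n-[z,z_n]\ge-C\bar E.
\end{equation}

By Assumption~\ref{A6}, $Du_n$ is bounded in $L^\gamma$. Because $\bar u\in L^\infty(0,T)$, we have $u\in Y$. The function $m_n-m_0$ is a limit in $X$ of Lipschitz functions that vanish at $t=0$. Hence, \eqref{N} holds for $\eta=m_n$. Moreover, we can take $v=u$ in \eqref{r2}. Together, these identities give
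\[
W+\int m_n\d\nu=\iO[z,z_n]+\iO\alpha m+o(1).
\]
By \eqref{W}, it follows that
\[
\iO\big(\Lambda_n-[z,z_n]+m_n\ac\big)\le\iO\alpha m-\lambda_2+o(1).
\]
We average in $n$ and apply Fatou's lemma, which \eqref{low} allows. This proves \eqref{key}.

\emph{Step 5: conclusion.} All three terms in \eqref{key} vanish. Because $\bar\Lambda=[z,z]$, \eqref{m1} becomes $[z-\zeta',z-\zeta']\ge0$. By Lemma~\ref{max}, $j=J(Du,m)$ and $\beta\le-H(Du,m)$, with equality in $\{m>0\}$. In $\{m=0\}$, convexity gives $H(Du,0)\ge H(Du,1)\ge-C(1+|Du|)$. So $H(Du,m)$ is integrable, and so is $\Lambda(Du,m)=[z,z]=\bar\Lambda$.

Next, we use \eqref{m2} with $\eta=m+s(\eta_1-m)$, where $\eta_1\ge0$. Dividing by $s$ and letting $s\downarrow0$, we get $\iO(\alpha-G[m])(m-\eta_1)\ge0$. Hence, $\alpha\le G[m]$, with equality in $\{m>0\}$.

Therefore, (D1) holds with the measure $\nu+(G[m]-H-\alpha-\beta)\d x\d t$, whose absolutely continuous part vanishes in $\{m>0\}$. Condition (D2) was proved in Step~1. Finally, $\iO(\Lambda+mG[m])\le\lambda_1+\lambda_2$, so (D3) follows from \eqref{W}.
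\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)--(iii)]
Let $(m,u)$ be a weak solution. By Assumption~\ref{A5} and Remark~\ref{vac}, $z=\zeta(Du,m)$ satisfies \eqref{pt} with $e=CE\in L^1(\OT)$. Comparing \eqref{ibp}, for $\alpha=G[m]$, with (D3) proves (ii).

Let $(m_i,u_i)$, $i=1,2$, be weak solutions, and set $z_i=\zeta(Du_i,m_i)$ and $\alpha_i=G[m_i]$. Let $u$, $z=(p,m,j,\beta)$, and $\alpha$ be the averages of the corresponding quantities. The linear hypotheses of Proposition~\ref{double} hold for these averages, and \eqref{pt} holds by the separate convexity of $\Psi$. Moreover,
\[
[z,z]+\alpha m=\frac12\sum_{i=1}^2(\Lambda_i+m_i\alpha_i)-\frac14[z_1-z_2,z_1-z_2]-\frac14(\alpha_1-\alpha_2)(m_1-m_2).
\]
Hence, \eqref{ibp} and (D3) give
\[
\iO[z_1-z_2,z_1-z_2]+\iO(\alpha_1-\alpha_2)(m_1-m_2)\le0.
\]
By monotonicity, both terms vanish, and $[z_1-z_2,z_1-z_2]=0$ a.e. If $G$ is strictly monotone, then $m_1=m_2$.

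Suppose that $H$ is strictly monotone, and consider a point where $[z_1-z_2,z_1-z_2]=0$ and $m_1>m_2\ge0$. There, for all $(p',m')$,
\[
[z-\zeta',z-\zeta']=\frac12\sum_{i=1}^2[z_i-\zeta',z_i-\zeta']\ge0.
\]
Because $m>0$, Lemma~\ref{max} gives $z=\zeta(p,m)$. But $[z_1-z,z_1-z]=0$ and $m_1>m>0$, which contradicts strict monotonicity. By symmetry, $m_1=m_2$ a.e.

Finally, in $\{m>0\}$, we have $\big(D_pH(Du_1,m)-D_pH(Du_2,m)\big)\cdot(Du_1-Du_2)=0$. Strict convexity then gives $Du_1=Du_2$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S7}

In our example, crowding is cheap inside a cone with vertex at $(t,x)=(1,0)$ and expensive in a shell around it. We construct one solution that sends no mass to the vertex along the cone and another that sends a positive mass.

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: the data.} We identify $\Tt^3$ with $Q=[-\frac12,\frac12)^3$. Set $s=1-t$ and
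\[
\varrho(x)=\frac1\pi\Big(\sum_{i=1}^3\sin^2(\pi x_i)\Big)^{1/2},\qquad\text{so that }\ \frac2\pi|x|\le\varrho(x)\le|x|\ \text{ on }Q.
\]
Fix a nonnegative $\chi\in C_c^\infty((1,4))$ with $\chi=1$ on $[2,3]$. Fix also a smooth $\psi:\Rr_0^+\to[0,1]$ with $\psi=1$ on $[0,2]$ and $\psi=0$ on $[3,\infty)$. For $M\ge1$ to be chosen, define
\[
a=Me^{-1/s}\chi(\varrho/s),\qquad w=\psi(\varrho/s),\qquad g(m)=\log(1+m)+a(e^m-1).
\]
Then, $a\in C^\infty(\overline\Omega_T)$, $w$ is smooth for $t<1$, and $w(0)=1$. Let $F(m)=\int_0^mg$ and $F^*(f)=\sup_{m\ge0}(fm-F(m))$; both functions also depend on $(t,x)$. Where $a>0$, we have $0\le F^*(f)\le f^+\log(1+f^+/a)$.

For $\theta>0$, the function $f_\theta=-\theta w_t+\frac12\theta^2|Dw|^2$ is bounded by $C_\theta s^{-2}$. It is supported in $\{2s\le\varrho\le3s\}$, whose time sections have measure at most $Cs^3$. Therefore,
\[
\int_{\Tt^3}F^*(f_\theta)\le C_\theta\,s\log\big(1+C_\theta s^{-2}e^{1/s}/M\big).
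\]
The right-hand side is bounded uniformly for $s\in(0,1)$ and $M\geq 1$, and it tends to zero as $M\to\infty$. We fix $M$ such that $\iO F^*(f_6)\le1$. For every $\theta$, we have $F^*(f_\theta)\in L^1(\OT)$ and
\begin{equation}\label{young}
\theta(-mw_t+j\cdot Dw)\le\frac{|j|^2}{2m}+F(m)+F^*(f_\theta).
\end{equation}
As usual, $|j|^2/m$ is $0$ if $(m,j)=(0,0)$ and $\infty$ if $m=0$ and $j\ne0$.

\emph{Step 2: the first solution.} By Proposition~\ref{growth} with $q=1$, $\tau=0$, and $g_0=1+g$, Theorem~\ref{T2} applies with $\gamma=2$. Let $m^{(1)}$ be the density constructed in its proof, as the weak limit of $m_n$. For $t_1\in(0,1)$, the function $v=\theta w\mathbf 1_{\{t>t_1\}}$ belongs to $Y$ because $|Dw|^2\in L^1(\OT)$. We use it in \eqref{r2} and integrate by parts in $t$. There is no boundary term at $t=1$ because $m_n$ is bounded and $\int_{\Tt^3}w(t)\to0$. By \eqref{young} and $F(m)\le mg(m)$,
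\[
\theta\int_{\Tt^3}(wm_n)(t_1)\le\iO\Lambda_n+\int_{t_1}^1\!\int_{\Tt^3}F^*(f_\theta)+C_\theta\sqrt{\epsilon_n}.
\]
We average over $t_1\in(1-\delta,1)$ and divide by $\theta$. Letting $n\to\infty$, then $\delta\to0$, and then $\theta\to\infty$, we obtain
\begin{equation}\label{first}
\lim_{\delta\to0}\frac1\delta\int_{1-\delta}^1\int_{\Tt^3}wm^{(1)}=0.
\end{equation}

\emph{Step 3: the second density.} For $(m,j)\in L^1(\OT;\Rr_0^+\times\Rr^3)$, let
\[
\Ii(m,j)=\iO\Big(\frac{|j|^2}{2m}+F(m)\Big).
\]
This functional is convex and lower semicontinuous. Its sublevel sets are equi-integrable and, hence, weakly compact. The pair $\hat m=s^{-3}\mathbf 1_{sQ}$, $\hat\jmath=\hat mx/s$ satisfies (D2), and $a=0$ on its support. Thus,
\[
\Ii(\hat m,\hat\jmath)\le\frac18+\int_0^1\log(1+s^{-3})\d s\le\frac18+\log2+3<4.
\]
Let $(m,j)$ minimize $\Ii$ subject to (D2). We test (D2) with $6w$ on $(0,t_1)$ and use \eqref{young}. This gives $6-6\int_{\Tt^3}(wm)(t_1)\le4+1$ for a.e.\ $t_1<1$. Hence, $\int_{\Tt^3}wm\ge\frac16$ for a.e.\ $t$. By \eqref{first}, $m\ne m^{(1)}$.

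\emph{Step 4: the second value function.} For $v\in C^2(\overline\Omega_T)$ with $v(1)=0$, consider the Lagrangian
\[
\Ii(m,j)+\int_{\Tt^3}v(0)+\iO(mv_t-j\cdot Dv).
\]
Its supremum in $v$ is $\Ii(m,j)$ if (D2) holds and $\infty$ otherwise. By pointwise minimization, its infimum in $(m,j)$ is
\[
\Uu(v)=\int_{\Tt^3}v(0)-\iO F^*\big(-v_t+\tfrac12|Dv|^2\big).
\]
The Lagrangian is affine in $v$, convex and weakly lower semicontinuous in $(m,j)$, and has weakly compact sublevel sets for $v=0$. Under these conditions, the infimum and the supremum can be exchanged \cite[Chapter~6, Section~2]{AE}. So, for the minimizer $(m,j)$, there are $v_n$ with $\Uu(v_n)\to\Ii(m,j)$.

Set $h_n=-\partial_tv_n+\frac12|Dv_n|^2$. By (D2),
\[
\Ii(m,j)-\Uu(v_n)=\iO\big(F(m)+F^*(h_n)-mh_n\big)+\iO\frac{|j-mDv_n|^2}{2m}.
\]
Both integrands are nonnegative. Along a subsequence, we therefore have $h_n^+\to g(m)$ a.e.\ and $Dv_n\to j/m$ a.e.\ in $\{m>0\}$. Moreover,
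\[
-\Uu(v_n)=\iO\big(F^*(h_n)-h_n+\tfrac12|Dv_n|^2\big)
\]
is bounded, and $F^*(h)\ge Rh^+-C_R$ for every $R>0$. Hence, $F^*(h_n)$, $h_n$, and $|Dv_n|^2$ are bounded in $L^1$, and $h_n^+\to g(m)$ in $L^1$. Because $\partial_tv_n$ is bounded in $L^1$ and $v_n(1)=0$, the spatial means of $v_n$ are bounded. Thus, we may assume that $v_n\rightharpoonup u$ in $L^2((0,1);H^1(\Tt^3))$. It follows that $j=mDu$. By Fatou's lemma,
\[
\liminf_n\int_{\Tt^3}v_n(0)\ge\Ii(m,j)+\iO F^*(g(m))=\iO\Lambda(Du,m),
\]
and the last integral is finite. For positive Lipschitz $\eta$ with $\eta(0)=1$, we have
\[
\int_{\Tt^3}v_n(0)=\iO\big(h_n-\tfrac12|Dv_n|^2\big)\eta-S(v_n,\eta).
\]
Passing to the limit, we obtain
\[
\iO\Lambda\le\iO\big(g(m)-\tfrac12|Du|^2\big)\eta-S(u,\eta).
\]
Lemma~\ref{trace}(b) now gives (D1) and (D3). Hence, $(m,u)$ is a weak solution with $m\ne m^{(1)}$.
\end{proof}

\section{Final remarks}\label{S8}

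The proofs never use the sign of $A$, because the diffusion enters the monotone operator only through a skew-symmetric term. We close with the cases that our results do not settle.

\subsection{Congestion with variable diffusion}
In Corollary~\ref{C}, suppose that $A$ depends on $x$, that $\tau>0$, and that condition (c) fails. Then, the energy need not control $m|Du|$, which we use to absorb the commutator. In this case, we have existence but not uniqueness for $\tau\le1$, and we have neither for $\tau>1$. The singular endpoint $(\gamma,\tau,\mu)=(2,2,0)$ violates Assumption~\ref{A4}; it is also excluded in \cite{AP}.

\subsection{The initial density and the value function}
As in \cite{CGPT,FGT}, we assume that $m_0>0$, whereas \cite{GU} also allows $m_0$ to vanish. Our uniqueness statement concerns $m$, the flux, and $Du$ in $\{m>0\}$. In their respective settings, \cite{CGPT,GU} also identify $u$ in $\{m>0\}$. Finally, we do not know whether, under Assumption~\ref{A5}, every Minty solution has the same density as the weak solution.

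\end{document}
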